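\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbf X}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title[A short proof of the group representation]{A short proof of the group representation of odd and even involutive commutative residuated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jenei's theorem represents the odd and the even involutive commutative residuated chains by direct systems of abelian $o$-groups with some additional data. A short, self-contained proof is given. It rests on the observation that every such chain is a union of subgroups of its own multiplicative monoid.
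\end{abstract}

\maketitle

\section{Introduction}

S.~Jenei proved in \cite[Theorem~8.1]{JenRepr} that the odd and the even involutive FL$_e$-chains correspond one-to-one to certain direct systems of abelian $o$-groups, called bunches of layer groups. We give a short proof of this theorem, in its full generality and with the same constructions in both directions.

The theorem extends Dunn's description of finite Sugihara chains \cite{Dunn}. It underlies a categorical equivalence \cite{JenCat}, amalgamation results \cite{JenAmalg}, and a proof of the strong standard completeness of Involutive Uninorm Logic with Fixed Point \cite{JenDens}. Its original proof has two stages. The chain is first cut into so-called layer algebras, and each layer algebra is then turned into a group. In the hardest case the second stage requires a theory of subgroup splits, which develops an idea of Casari \cite{Casari}. The constructions were later restated without layer algebras in \cite[Theorem~3.1]{JenDens}, but that version is deduced from the original theorem, and we know of no other proof.

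A commutative monoid which is a union of groups is a Clifford monoid, and such monoids are sums of direct systems of groups \cite{Clifford}; see \cite{Plonka} for general algebras and \cite{Saito} for totally ordered inverse semigroups. Jenei points out the resemblance of his theorem to Clifford's, and also a difference: his groups have to be modified before they are summed. Indeed, a layer group $G_u$ need not be closed under the product of the chain. Our starting point is that \emph{the chain is nevertheless a Clifford monoid}. Each layer consists of one or two maximal subgroups. When there are two, one is the distinguished subgroup $H_u$ of the bunch and the other is an isomorphic copy of $G_u$.

This removes both stages. In one direction, the groups are already present in the chain, and a few lines locate them (Lemma~\ref{key}). In the other direction, replacing $G_u$ by the two-term system $H_u\to G_u$ turns Jenei's product into Clifford's, so associativity needs no case analysis. Residuation, the isotonicity of the product and the antitonicity of the complement then all follow from one equivalence.

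The local unit function, the layers, the bunches, the directed lexicographic order and both constructions are due to Jenei \cite{JenHahn,JenRepr}. The computation in Lemma~\ref{key}\ref{k2} adapts a step in the proof of \cite[Theorem~6.3]{JenRepr}, where it is applied to even algebras with an idempotent falsum. Deriving residuation from a dualizing element is a standard device, see \cite{GJKO} and \cite[Lemma~3.3]{JenRepr}. Decompositions by local units have been developed for other classes in \cite{BGJPS,GJS,JenCoh}, and Wang \cite{Wang} shows, in a wider class of involutive chains, that the square of the falsum lies in a subgroup. What is new here, as far as we know, is the use of the maximal subgroups as the components, and the proof that results. No result of the cited papers is assumed. The theorems of \cite{JenRepr} on splits of algebras which are not chains are not needed, and we do not reprove them.

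\section{Preliminaries}

An \emph{FL$_e$-chain} $\bX=(X,\le,\cdot,\to,t,f)$ consists of a chain $(X,\le)$, a commutative monoid $(X,\cdot,t)$, a constant $f$, and an operation $\to$ such that $xy\le z$ iff $y\le x\to z$. The product is then isotone. Write $x'=x\to f$, and call $\bX$ \emph{involutive} if $x''=x$ for all $x$. In that case $'$ reverses the order, $t'=f$, and
\begin{equation}\label{dual}
x\le y\iff xy'\le f,\qquad\qquad x\to y=(xy')'.
\end{equation}
An involutive FL$_e$-chain is \emph{odd} if $f=t$, and \emph{even} if $f$ is the lower cover of $t$. In both cases $f\le t$, and $z>f$ implies $z\ge t$. So \eqref{dual} gives
\begin{equation}\label{strict}
y<x\ \Longrightarrow\ t\le xy'.
\end{equation}

An \emph{abelian $o$-group} is a totally ordered abelian group. Homomorphisms of $o$-groups are isotone, but need not be injective. An $o$-group is \emph{discrete} if its unit $u$ has a lower cover $u_\downarrow$. Then every $x$ has the lower cover $x_\downarrow=xu_\downarrow$.

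For an idempotent $e$ of a commutative monoid put
\[
S_e=\{x : xe=x \text{ and } xy=e \text{ for some } y\}.
\]
This is the largest subgroup with unit $e$. Distinct idempotents give disjoint groups, and if $d$ is an idempotent with $ed=d$, then $x\mapsto xd$ is a homomorphism $S_e\to S_d$. In an FL$_e$-chain each $S_e$ is an abelian $o$-group under the inherited order.

Conversely, let $(A_i,\varphi_{i\to j})$ be a direct system of pairwise disjoint abelian groups over a chain with a least element. Its \emph{Clifford sum} \cite{Clifford} is the union of the $A_i$ with the product
\[
xy=\varphi_{i\to k}(x)\,\varphi_{j\to k}(y)\qquad(x\in A_i,\ y\in A_j,\ k=\max(i,j)).
\]
This is a commutative monoid whose unit is that of the first group. Indeed, both bracketings of $xyz$ equal the product of the images of $x,y,z$ in the last of the three groups involved.

Section~\ref{sub} finds the maximal subgroups of an odd or even chain. Sections~\ref{toG} and~\ref{toX} treat the two constructions, and Section~\ref{main} shows that they are mutually inverse.

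\section{Local units and maximal subgroups}\label{sub}

In this section and the next, $\bX$ is an odd or even involutive FL$_e$-chain. Let $\kappa$ be the set of its idempotents $u\ge t$, and put
\[
\tau(x)=x\to x,\qquad X_u=\{x\in X:\tau(x)=u\}\quad(u\in\kappa).
\]
The sets $X_u$ are the \emph{layers} of $\bX$. Note that $u'\le f\le t\le u$ for $u\in\kappa$. We first collect some routine facts.

\begin{lemma}\label{basic}
Let $x\in X$ and $u,v\in\kappa$.
\begin{enumerate}[(i)]
\item\label{b1} $\tau(x)$ is the greatest $z$ with $xz=x$, and it lies in $\kappa$. Moreover, $\tau(u)=u$ and $uv=\max(u,v)$.
\item\label{b2} If $x\in X_u$, then $x'\in X_u$ and $xx'=u'$.
\item\label{b3} $S_u\subseteq X_u$. If $u'$ is idempotent, then also $S_{u'}\subseteq X_u$.
\item\label{b4} If $h\in S_u$, then $(hu')'=h\to u=h^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{b1} By residuation, $\tau(x)$ is the greatest $z$ with $xz\le x$. As $t$ is such a $z$, we get $t\le\tau(x)$ and hence $x\tau(x)=x$. So $\tau(x)^2$ is such a $z$ too, and $\tau(x)^2\le\tau(x)\le\tau(x)^2$. Next, $u\le\tau(u)\le u\tau(u)=u$. If $u\le v$, then $v\le uv\le vv=v$.

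\ref{b2} The expression $\tau(x)=(xx')'$ is symmetric in $x$ and $x'$.

\ref{b3} An element of $S_e$ and $e$ are multiples of each other, so they are fixed by the same elements $z$ and lie in the same layer. Both $u$ and $u'$ lie in $X_u$.

\ref{b4} We have $hh^{-1}=u$, and $hz\le u$ implies $z\le uz=h^{-1}hz\le h^{-1}$. Thus $h\to u=h^{-1}$. The other equality is \eqref{dual}.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{key}
Let $u\in\kappa$ and $x\in X_u$.
\begin{enumerate}[(i)]
\item\label{k1} If $xu'=x$, then $u'$ is idempotent and $x\in S_{u'}$.
\item\label{k2} If $xu'\ne x$, then $x\in S_u$.
\item\label{k3} If $u<v\in\kappa$, then $vu'=v$ and $vx\in S_v$.
\item\label{k4} If $u'<x$, then $u\le x$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{k1} We have $u'u'=x'xu'=x'x=u'$, and $xx'=u'$ shows that $x\in S_{u'}$.

\ref{k2} Here $xu'<x$, since $u'\le t$. Put $y=(xu')'=x\to u$. By \eqref{strict}, $t\le xy$, and multiplying by $u$ gives $u\le xy$. By residuation, $xy\le u$. So $xy=u$.

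\ref{k3} By \eqref{strict}, $t\le vu'$. Multiplying by $v$ gives $v\le vu'$, while $vu'\le v$ since $u'\le t$. Hence $vu'=v$ and $(vx)x'=vu'=v$.

\ref{k4} By \eqref{strict}, $t\le xu$. Multiplying by $u$ gives $u\le xu=x$.
\end{proof}

Partition $\kappa$ into the three sets
\begin{equation}\label{types}
\begin{aligned}
\kappa_o&=\{u\in\kappa: u'=u\},\\
\kappa_J&=\{u\in\kappa: u'\text{ is not idempotent}\},\\
\kappa_I&=\{u\in\kappa: u'\ne u\text{ and }u'\text{ is idempotent}\}.
\end{aligned}
\end{equation}
Thus $\kappa_o=\{t\}$ if $\bX$ is odd, and $\kappa_o=\emptyset$ if $\bX$ is even. Lemmas~\ref{basic}\ref{b3} and~\ref{key}\ref{k1},\ref{k2} give
\begin{equation}\label{union}
X_u=\begin{cases}
S_u&\text{if }u\notin\kappa_I,\\
S_u\mathbin{\dot\cup}S_{u'}&\text{if }u\in\kappa_I.
\end{cases}
\end{equation}
In particular, $X$ is a union of groups.

\section{From chains to bunches of layer groups}\label{toG}

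\begin{definition}[{\cite[Definition~7.1]{JenRepr}}]\label{bunch}
Let $(\kappa,\le_\kappa)$ be a chain with least element $t$, partitioned into possibly empty sets $\kappa_o,\kappa_J,\kappa_I$ with $\kappa_o\subseteq\{t\}$. A \emph{bunch of layer groups} $\cG$ over this partitioned chain consists of pairwise disjoint abelian $o$-groups $(G_u,\preceq_u,\cdot_u,{}^{-1},u)$ for $u\in\kappa$, subgroups $H_u\le G_u$ for $u\in\kappa_I$, and homomorphisms $\varsigma_{u\to v}\colon G_u\to G_v$ for $u\le_\kappa v$, such that
\begin{itemize}
\item[(G1)] $\varsigma_{u\to u}$ is the identity and $\varsigma_{v\to w}\circ\varsigma_{u\to v}=\varsigma_{u\to w}$;
\item[(G2)] if $u\in\kappa_J$, then $G_u$ is discrete, and $\varsigma_{u\to v}(u_\downarrow)=\varsigma_{u\to v}(u)$ for $u<_\kappa v$;
\item[(G3)] if $u<_\kappa v\in\kappa_I$, then $\varsigma_{u\to v}$ maps into $H_v$.
\end{itemize}
For $u\notin\kappa_I$ we write $H_u=G_u$, so that (G3) holds for all $u<_\kappa v$.
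\end{definition}

\begin{definition}\label{GX}
The system $\cG_\bX$ is indexed by the chain $\kappa$ of Section~\ref{sub}, partitioned by \eqref{types}. For $u\notin\kappa_I$ let $G_u=X_u$ and $x\cdot_uy=xy$. For $u\in\kappa_I$ let
\[
H_u=\{x\in X_u:xu'<x\},\qquad G_u=X_u\setminus H_uu',\qquad x\cdot_uy=(xy\to u)\to u.
\]
In both cases $G_u$ carries the order of $\bX$, $x^{-1}=x\to u$, and $\varsigma_{u\to v}(x)=vx$.
\end{definition}

\begin{lemma}\label{A}
$\cG_\bX$ is a bunch of layer groups, and $H_u=S_u$ as $o$-groups for every $u\in\kappa$. For $u\in\kappa_I$, the map $a\mapsto au'$ is an isomorphism of $o$-groups from $G_u$ onto $S_{u'}$.
\end{lemma}

\begin{proof}
If $u\notin\kappa_I$, then $G_u$ is the $o$-group $S_u$, by \eqref{union} and Lemma~\ref{basic}\ref{b4}. If $u\in\kappa_J$, then $u'$ is the lower cover of $u$ in $G_u$ by Lemma~\ref{key}\ref{k4}, so $G_u$ is discrete.

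Let $u\in\kappa_I$ and put $\pi(x)=xu'$ for $x\in X_u$. This map is isotone and multiplicative, and it is the identity on $S_{u'}$. Since $uu'=u'$, it maps $S_u$ into $S_{u'}$, injectively by Lemma~\ref{basic}\ref{b4}. By \eqref{union} it follows that $H_u=S_u$, and that $\pi$ maps
\[
G_u=S_u\cup(S_{u'}\setminus\pi(S_u))
\]
bijectively onto $S_{u'}$. Pulling back the group structure along this isotone bijection makes $G_u$ an abelian $o$-group which has $S_u$ as a subgroup.

We check that its operations are those of Definition~\ref{GX}. For $z\in X_u$, the element $z\to u=\pi(z)'$ lies in $X_u$. It lies in $G_u$, because $\pi(z)'=hu'$ with $h\in S_u$ would give $\pi(z)=h^{-1}\in S_u\cap S_{u'}$. Also, $\pi(z)\,\pi(z\to u)=\pi(z)\,\pi(z)'\,u'=u'$. Thus $z\to u$ is the element of $G_u$ with image $\pi(z)^{-1}$, and so $(z\to u)\to u$ is the element of $G_u$ with image $\pi(z)$. This gives both formulas, since for $x,y\in G_u$ the product $xy$ lies in $X_u$: either $x,y\in S_u$, or $xy=\pi(x)\pi(y)\in S_{u'}$.

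Finally, let $u<v$ in $\kappa$. By Lemma~\ref{key}\ref{k3}, the isotone map $\varsigma_{u\to v}$ takes values in $S_v=H_v$, which is (G3). For $x,y\in G_u$ we have $(x\cdot_uy)u'=xyu'$. Multiplying by $v=vu'$ gives $v(x\cdot_uy)=(vx)(vy)$, so $\varsigma_{u\to v}$ is a homomorphism. Lemma~\ref{basic}\ref{b1} gives (G1), and $vu'=v=vu$ gives (G2).
\end{proof}

\section{From bunches of layer groups to chains}\label{toX}

In this section $\cG$ is an arbitrary bunch of layer groups.

\begin{definition}\label{XG}
For $u\notin\kappa_I$ let $X_u=G_u$. For $u\in\kappa_I$ let $X_u$ be the chain obtained from $G_u$ by inserting a new element $h^\bullet$ immediately below each $h\in H_u$. In the latter case we also write $a^\bullet=a$ for $a\in G_u\setminus H_u$, and $G_u^\bullet=\{a^\bullet:a\in G_u\}$, so that
\[
X_u=H_u\mathbin{\dot\cup}G_u^\bullet .
\]
Denote the order of $X_u$ by $\le_u$, and let $X$ be the disjoint union of the $X_u$. Let $x\mapsto\bar x$ erase the dot: $\bar a=a$ for $a\in G_u$, and $\overline{h^\bullet}=h$. For $x,y\in X_u$ and $v\in\kappa$ put
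\[
x*y=\begin{cases}x\cdot_uy&\text{if }x,y\in H_u,\\(\bar x\cdot_u\bar y)^\bullet&\text{otherwise,}\end{cases}
\qquad
\rho_v(x)=\begin{cases}\varsigma_{u\to v}(\bar x)&\text{if }u<_\kappa v,\\x&\text{otherwise,}\end{cases}
\]
\[
x'=\begin{cases}
x^{-1}&\text{if }u\in\kappa_o,\\
(x^{-1})_\downarrow&\text{if }u\in\kappa_J,\\
(x^{-1})^\bullet&\text{if }u\in\kappa_I\text{ and }x\in H_u,\\
\bar x^{-1}&\text{if }u\in\kappa_I\text{ and }x\in G_u^\bullet.
\end{cases}
\]
For $x\in X_u$, $y\in X_v$ and $w=\max(u,v)$ define
\begin{gather*}
xy=\rho_w(x)*\rho_w(y),\qquad x\to y=(xy')',\\
x<y\iff\rho_w(x)<_w\rho_w(y),\ \text{ or }\ \rho_w(x)=\rho_w(y)\text{ and }u<_\kappa v.
\end{gather*}
Finally, put $f=t'$ and $\bX_\cG=(X,\le,\cdot,\to,t,f)$.
\end{definition}

These are the formulas of \cite[Theorem~8.1(B)]{JenRepr}. The convention $a^\bullet=a$ for $a\notin H_u$ only merges some of their cases.

\begin{lemma}\label{B}
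$\bX_\cG$ is an involutive FL$_e$-chain in which $x\to f=x'$ and $\rho_v(x)=vx$. It is odd if $t\in\kappa_o$, even with $f$ not idempotent if $t\in\kappa_J$, and even with $f$ idempotent if $t\in\kappa_I$.
\end{lemma}

\begin{proof}
\emph{The monoid.} For $u\in\kappa_I$ regard $G_u^\bullet$ as a group isomorphic to $G_u$. In the direct system of $\cG$, replace each such $G_u$ by two consecutive terms
\[
H_u\longrightarrow G_u^\bullet,\qquad h\mapsto h^\bullet .
\]
For $u<_\kappa v$, map each group in $X_u$ to $H_v$ by $\rho_v$, as (G3) allows, and to $G_v^\bullet$ by $x\mapsto\rho_v(x)^\bullet$ if $v\in\kappa_I$. Erasing dots is injective on each group and turns every one of these maps into a restriction of some $\varsigma_{u\to v}$. So by (G1) we have a direct system of disjoint groups. Its Clifford sum is exactly $(X,\cdot)$, which is therefore a commutative monoid with unit $t$. The equality $\rho_v(x)=vx$ holds because $u*x=x$ for $x\in X_u$, and $\rho_v(u)=v$ for $u\le_\kappa v$.

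\emph{The order.} By definition, exactly one of $x<y$, $x=y$, $y<x$ holds. So transitivity amounts to the absence of cycles $x<y<z<x$. Each $\rho_m$ is isotone on every layer, and $\rho_m\circ\rho_w=\rho_m$ for $w\le_\kappa m$. Hence, if $x<y$ and neither element lies in a layer with index above $m$, then $\rho_m(x)\le_m\rho_m(y)$. The inequality is strict if $x\in X_m$. Now rotate a supposed cycle so that the layer $X_m$ of $x$ has the largest index of the three. Then $x<_m\rho_m(y)\le_m\rho_m(z)\le_mx$, which is absurd.

\emph{The complement.} The definition of $'$ shows that $x''=x$, and that
\begin{enumerate}[(a)]
\item\label{ca} if $w\notin\kappa_o$ and $h\in H_w$, then $h'$ is the lower cover of $h^{-1}$ in $X_w$;
\item\label{cb} if $y\in X_v$ and $v<_\kappa w$, then $\rho_w(y')=\rho_w(y)^{-1}$.
\end{enumerate}
In \ref{cb} the case $v\in\kappa_J$ uses (G2); otherwise $\overline{y'}=\bar y^{-1}$. We claim that
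\begin{equation}\label{claim}
x\le y'\iff xy\le f .
\end{equation}

Let $x\in X_u$, $y\in X_v$ and $w=\max(u,v)$. First,
\begin{equation}\label{reduce}
x\le y'\iff\rho_w(x)\le_w\rho_w(y)'.
\end{equation}
If $v=w$, this is the definition of the order. If $v<_\kappa w$, then $w\notin\kappa_o$, and $h=\rho_w(y)$ lies in $H_w$. By \ref{cb}, $x\le y'$ means $x<_wh^{-1}$, which by \ref{ca} means $x\le_wh'$. This proves \eqref{reduce}. Taking $y=t$ in it gives
\begin{equation}\label{neg}
z\le f\iff z\le_ww'\qquad(z\in X_w).
\end{equation}

By \eqref{reduce} and \eqref{neg}, it suffices to prove that $x\le_wy'$ iff $x*y\le_ww'$, for $x,y$ in one layer $X_w$. If $w\notin\kappa_I$, this holds because $X_w$ is an $o$-group and $y'=y^{-1}\cdot_ww'$. Let $w\in\kappa_I$, so that $w'=w^\bullet$. If $\bar x\cdot_w\bar y\ne w$, then both sides say that $\bar x\cdot_w\bar y\prec_ww$. Suppose that $\bar x\cdot_w\bar y=w$, so that $\overline{y'}=\bar x$. The left side fails iff $x\in H_w$ and $y'=x^\bullet$, that is, iff $x,y\in H_w$. The right side fails in the same case only, since $x*y=w$ if $x,y\in H_w$, and $x*y=w^\bullet$ otherwise. This proves \eqref{claim}.

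\emph{Residuation and type.} By \eqref{claim} and associativity,
\[
xy\le z\iff xyz'\le f\iff y\le(xz')'=x\to z .
\]
Also $x\to f=(xt)'=x'$, so $\bX_\cG$ is an involutive FL$_e$-chain. If $t\in\kappa_o$, then $f=t$. Otherwise $\kappa_o=\emptyset$, and for $z\in X_w$ we get from \ref{ca} and \eqref{neg} that
\[
z<t\iff z<_ww\iff z\le_ww'\iff z\le f,
\]
so the chain is even. Finally, $f=t_\downarrow$ is not idempotent if $t\in\kappa_J$, and $f=t^\bullet$ is idempotent if $t\in\kappa_I$.
\end{proof}

\section{The representation theorem}\label{main}

We can now prove \cite[Theorem~8.1]{JenRepr}. There the two constructions are also written as composites which pass through layer algebras. Written out, those composites are Definitions~\ref{GX} and~\ref{XG}.

\begin{theorem}[Jenei]\label{thm}
Every odd or even involutive FL$_e$-chain is of the form $\bX_\cG$ for exactly one bunch of layer groups $\cG$. Every bunch of layer groups is of the form $\cG_\bX$ for an odd or even involutive FL$_e$-chain $\bX$, which is unique up to the names of the dotted elements. More precisely:
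\begin{enumerate}[label={\bf(\Alph*)}]
\item For every odd or even involutive FL$_e$-chain $\bX$, the system $\cG_\bX$ is a bunch of layer groups. For $u\in\kappa_I$, its subgroup $H_u$ consists of those $x\in X_u$ for which $xy=u$ for some $y\in X_u$.
\item For every bunch of layer groups $\cG$, the structure $\bX_\cG$ is an involutive FL$_e$-chain with residual complement $'$, in which $\rho_v(x)=vx$. It is odd, even with a non-idempotent falsum, or even with an idempotent falsum, according as $t$ lies in $\kappa_o$, $\kappa_J$ or $\kappa_I$.
\item $\cG_{\bX_\cG}=\cG$ and $\bX_{\cG_\bX}\cong\bX$. The isomorphism is an equality if the new element $h^\bullet$ is taken to be $hu'$, for all $u\in\kappa_I$ and $h\in H_u$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (A) and (B) are Lemmas~\ref{A} and~\ref{B}, and the first two sentences follow from (C). It remains to prove (C).

\emph{Proof of $\cG_{\bX_\cG}=\cG$.} In $\bX_\cG$ every $x\in X_u$ satisfies $xx'=u'$, by the definitions of $*$ and $'$. Hence $\tau(x)=u$, so the layers of $\bX_\cG$ are the given sets $X_u$. Their index set $\kappa$ keeps its order, since $\rho_v(u)=v$ for $u<_\kappa v$. It keeps its partition, since $u'$ is $u$, the non-idempotent $u_\downarrow$, or the idempotent $u^\bullet\ne u$, according as $u$ lies in $\kappa_o$, $\kappa_J$ or $\kappa_I$. For $u\notin\kappa_I$ the layer $X_u$ is the given $o$-group $G_u$. For $u\in\kappa_I$, comparing $X_u=H_u\mathbin{\dot\cup}G_u^\bullet$ with \eqref{union} shows that $S_u=H_u$ and $S_{u'}=G_u^\bullet$. As $au'=a^\bullet$ for $a\in G_u$, the set $X_u\setminus H_uu'$ is $G_u$, and by Lemma~\ref{A} it receives its original $o$-group structure. Finally, $vx=\rho_v(x)=\varsigma_{u\to v}(x)$ for $x\in G_u$ and $u\le_\kappa v$.

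\emph{Proof of $\bX_{\cG_\bX}=\bX$ when $h^\bullet=hu'$.} By Lemma~\ref{A} this choice is admissible, and the two chains have the same layers. Below, juxtaposition and $<$ refer to $\bX$. For $u\in\kappa_I$ we have
\[
a^\bullet=au'\quad(a\in G_u),\qquad\qquad\bar xu'=xu'\quad(x\in X_u).
\]
It follows that $\rho_w(x)=wx$ for all $x\in X_u$ and $u,w\in\kappa$. Indeed, if $u<w$, then $w\bar x=wx$ because $wu'=w$. If $w\le u$, then $wx=wux=x$.

Let $x\in X_u$, $y\in X_v$ and $w=\max(u,v)$. Since $xy=(wx)(wy)$, it is enough to compare the two products for $x,y\in X_w$. If $x,y\in H_w$, they agree by Lemma~\ref{A}. Otherwise $w\in\kappa_I$ and one factor is fixed by $w'$, so
\[
xy=(xw')(yw')=(\bar xw')(\bar yw')=(\bar x\cdot_w\bar y)w'=x*y .
\]

Both orders are total, so it is enough to show that the order of $\bX_{\cG_\bX}$ is contained in that of $\bX$. On a layer with $w\notin\kappa_I$ there is nothing to prove. On a layer with $w\in\kappa_I$, $\bar x<\bar y$ gives $xw'<yw'$ by Lemma~\ref{A}, and hence $x<y$; moreover $h^\bullet=hw'<h$ for $h\in H_w$. So $<_w$ is contained in $<$. For arbitrary $x\in X_u$ and $y\in X_v$, with $w=\max(u,v)$, the inequality $wx<wy$ implies $x<y$. If instead $wx=wy$ and $u<v$, then $x\le wx=y$ and $x\ne y$.

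Thus the two chains have the same order and product, hence the same unit and residual. They have the same falsum too: it is $t$ in both if $t\in\kappa_o$, and the lower cover of $t$ in both otherwise.
\end{proof}

\begin{example}
Let $\kappa_o=\{t\}$, $\kappa_J=\emptyset$ and $\kappa_I=\{u\}$. Let $G_t$ be trivial, and take the additive groups $G_u=\mathbb Q$ and $H_u=\mathbb Z$. The chain $\bX_\cG$ is $\mathbb Q$ with every integer doubled and with $t$ placed between $0^\bullet$ and $0$. The layer group $G_u$ is not a subsemigroup, because $\frac12*\frac12=1^\bullet$. The maximal subgroups are $\{t\}$, $\mathbb Z$ and $\mathbb Q^\bullet$, and the monoid is the Clifford sum of $\{t\}\to\mathbb Z\to\mathbb Q^\bullet$.
\end{example}

\begin{remark}
Lemma~\ref{key}\ref{k1},\ref{k2} can be condensed into the identity
\[
x^2(x^2\to x)=x .
\]
Indeed, $x^2\to x=x\to u$ for $x\in X_u$, and $x(x\to u)$ equals $u'$ in case \ref{k1} and $u$ in case \ref{k2}. Hence every algebra in the variety generated by the odd and the even involutive FL$_e$-chains has a Clifford monoid as its multiplicative reduct. The identity fails in the three-element MV-chain, which is involutive but neither odd nor even.
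\end{remark}

\begin{thebibliography}{99}

\bibitem{BGJPS} S. Bonzio, J. Gil-F\'erez, P. Jipsen, A. P\v{r}enosil, M. Sugimoto, Balanced residuated partially ordered semigroups, arXiv:2505.12024 (2025).

\bibitem{Casari} E. Casari, Comparative logics and Abelian $\ell$-groups, in R. Ferro et al. (eds.), Logic Colloquium '88, North-Holland, Amsterdam, 1989, 161--190.

\bibitem{Clifford} A. H. Clifford, Semigroups admitting relative inverses, Annals of Mathematics 42 (1941), 1037--1049.

\bibitem{Dunn} J. M. Dunn, Algebraic completeness results for R-mingle and its extensions, Journal of Symbolic Logic 35 (1970), 1--13.

\bibitem{GJKO} N. Galatos, P. Jipsen, T. Kowalski, H. Ono, Residuated Lattices: An Algebraic Glimpse at Substructural Logics, Elsevier, Amsterdam, 2007.

\bibitem{GJS} J. Gil-F\'erez, P. Jipsen, M. Sugimoto, Locally integral involutive po-semigroups, arXiv:2310.12926 (2023).

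\bibitem{JenHahn} S. Jenei, The Hahn embedding theorem for a class of residuated semigroups, Studia Logica 108 (2020), 1161--1206.

\bibitem{JenRepr} S. Jenei, Group representation for even and odd involutive commutative residuated chains, Studia Logica 110 (2022), 881--922; arXiv:1910.01404. Statements and numbering are quoted from the arXiv version.

\bibitem{JenAmalg} S. Jenei, Amalgamation in classes of involutive commutative residuated lattices, arXiv:2012.14181 (2020).

\bibitem{JenCat} S. Jenei, A categorical equivalence for odd or even involutive FL$_e$-chains, arXiv:2304.03008 (2023).

\bibitem{JenDens} S. Jenei, Densification in classes of involutive commutative residuated lattices, arXiv:2312.05845 (2023).

\bibitem{JenCoh} S. Jenei, Residual coherentization of balanced residuated partially ordered semigroups, arXiv:2607.24689 (2026).

\bibitem{Plonka} J. P\l{}onka, On a method of construction of abstract algebras, Fundamenta Mathematicae 61 (1967), 183--189.

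\bibitem{Saito} T. Sait\^o, Ordered inverse semigroups, Transactions of the American Mathematical Society 153 (1971), 99--138.

\bibitem{Wang} S. Wang, Strong standard completeness of a hypersequent calculus for cyclic involutive residuated lattices, arXiv:2611.19940 (2026).

\end{thebibliography}

\end{document}
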